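\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\h}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of a magnetic Borg-Levinson theorem]
{A short proof of the Borg-Levinson theorem for magnetic Schr\"odinger
operators on a simple manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 35R30, 35J10, Secondary 35P99}
\keywords{Borg-Levinson theorem, magnetic Schr\"odinger operator, simple
manifold, wave packet, geodesic ray transform}

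\begin{abstract}
Bellassoued, Choulli, Dos Santos Ferreira, Kian and Stefanov proved that a
magnetic Schr\"odinger operator on a simple manifold is determined, up to gauge,
by the asymptotic behavior of its Dirichlet eigenvalues and of the Neumann traces
of its eigenfunctions. We give a short proof. We apply to a wave packet the
unitary map that matches two eigenbases, and we compute the image twice: from the
boundary values of the packet as it enters the manifold, and from those as it
leaves. Comparing the answers gives the ray transforms of the potentials. No
resolvent estimate or Dirichlet-to-Neumann map is used. The proof works under
weaker spectral hypotheses and does not require the magnetic potentials to agree
on the boundary. It also yields the stability estimate and the Neumann theorem of
the same authors.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Statement of the problem}

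Let $(M,g)$ be a compact smooth Riemannian manifold with boundary, of dimension
$n\ge2$, and let $\nu$ be its outer unit normal. Write $\mathscr B$ for the set of
pairs $B=(A,q)$ formed by a real $1$-form $A\in W^{2,\infty}(M,T^*M)$ and a real
function $q\in L^\infty(M)$. Each such pair defines the operator
\[
\h_B=-\Delta-2i\,A\cdot\nabla-i\operatorname{div}A+|A|^2+q .
\]
On the domain $H^2(M)\cap H^1_0(M)$ it is self-adjoint with compact resolvent. Let
$\lambda_{B,1}\le\lambda_{B,2}\le\cdots$ be its eigenvalues, choose a corresponding
orthonormal basis $(\phi_{B,k})$ of eigenfunctions, and put
\[
\psi_{B,k}=\p_{\nu,A}\phi_{B,k}\quad\text{on }\p M,
\qquad\text{where }\p_{\nu,A}=\p_\nu+iA(\nu).
\]
The problem is to recover $B$ from the behavior of $(\lambda_{B,k},\psi_{B,k})$ as
$k\to\infty$.

\subsection{Obstruction to uniqueness}\label{s:gauge}

If $V\in W^{3,\infty}(M)$ is real and vanishes on $\p M$, then
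$e^{-iV}\h_{(A,q)}e^{iV}=\h_{(A+dV,q)}$. The functions $e^{-iV}\phi_{B,k}$ form an
eigenbasis of this operator, with the same data $(\lambda_{B,k},\psi_{B,k})$. So
only the solenoidal part $A^s$ of $A$ can be recovered. It is defined by the unique
decomposition $A=A^s+dV$ with $\operatorname{div}A^s=0$ and $V\in H^1_0(M)$, see
\cite{Sh}.

\subsection{Known results}

The first theorem of Borg-Levinson type in several dimensions was proved by Nachman,
Sylvester and Uhlmann \cite{NSU}, for $-\Delta+q$ on a Euclidean domain. Isozaki
\cite{I} showed that finitely many of the data can be omitted, and Katchalov and
Kurylev \cite{KK} obtained a result of this kind on manifolds by the boundary
control method. Data known only asymptotically were treated by Choulli and Stefanov
\cite{CS} and by Kavian, Kian and Soccorsi \cite{KKS}; see also \cite{So,KS}. Kian
\cite{Ki} included a magnetic potential.

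The theorem considered here is the extension to simple manifolds, due to
Bellassoued, Choulli, Dos Santos Ferreira, Kian and Stefanov \cite{BCDKS}. Their
proof follows the scheme of \cite{I,KKS,Ki}. A representation formula and resolvent
estimates connect the ray transforms to the Dirichlet-to-Neumann maps at complex
energies. The difference of these maps is expanded in a spectral series, which is
justified by a Caccioppoli inequality and by sending a second energy to $-\infty$.
The series is then split in three and estimated through bounds for solutions in
fractional Sobolev spaces.

We know of no other proof. Choulli's note \cite{Ch} has no magnetic potential, and
its result on simple manifolds concerns data that coincide from some index on. The
stability theorems of Liu, Quan, Saksala and Yan \cite{LQSY} and of Choulli and
Takase \cite{CT} use the complete data. These three works also pass through
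Dirichlet-to-Neumann maps.

\subsection{Preliminaries}

The inner product and norm are written $(\cdot,\cdot)$ and $\norm{\cdot}$ in
$L^2(M)$, and $\seq{\cdot,\cdot}$ and $\norm{\cdot}_\p$ in $L^2(\p M)$. Green's
formula reads
\begin{equation}\label{green}
(\h_Bu,w)-(u,\h_Bw)=\seq{u,\p_{\nu,A}w}-\seq{\p_{\nu,A}u,w},
\qquad u,w\in H^2(M).
\end{equation}
The quadratic form $\norm{du+iuA}^2+(qu,u)$ is at least
$\frac12\norm{du}^2-C\norm{u}^2$. By the min-max principle and Weyl's law for
$-\Delta$, there is therefore $c>0$ with
\begin{equation}\label{weyl}
\lambda_{B,k}\ge c\,k^{2/n}\quad\text{for all large }k .
\end{equation}

The manifold $M$ is \emph{simple} when its boundary is strictly convex and each map
$\exp_x$, $x\in M$, is a diffeomorphism from its domain onto $M$.

\subsection{Main results}

Given $B_\ell=(A_\ell,q_\ell)\in\mathscr B$, $\ell=1,2$, we shorten the index
$B_\ell$ to $\ell$ and set
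\[
\eps_k=\lambda_{1,k}-\lambda_{2,k},\qquad h_k=\psi_{1,k}-\psi_{2,k},\qquad
\delta=\limsup_{k\to\infty}|\eps_k| .
\]

\begin{theorem}\label{t1}
Let $M$ be simple and let $B_1,B_2\in\mathscr B$ satisfy
\begin{equation}\label{weak}
\lim_{k\to\infty}k^{-1/n}|\eps_k|=0,\qquad
\sum_{k\ge1}k^{-2/n}\norm{h_k}_\p^2<\infty .
\end{equation}
Then $A_1^s=A_2^s$. If in addition $\delta=0$ and
\begin{equation}\label{strong}
\sum_{k\ge1}\norm{h_k}_\p^2<\infty ,
\end{equation}
then $q_1=q_2$.
\end{theorem}

\begin{theorem}\label{t2}
Let $M$ be simple, let $B_1,B_2\in\mathscr B$ satisfy \eqref{weak} and
\eqref{strong}, and suppose that $q_1-q_2\in H^1_0(M)$. Then $A_1^s=A_2^s$,
$\delta<\infty$, and
\[
\norm{q_1-q_2}\le C\norm{q_1-q_2}_{H^1(M)}^{1/2}\,\delta^{1/2},
\]
where $C$ depends only on $(M,g)$.
\end{theorem}

These statements contain Theorems 1.2 and 1.3 of \cite{BCDKS}. In place of
\eqref{weak}, that paper assumes the stronger condition
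\[
\sup_{k\ge1}k^{-\sigma/n}|\eps_k|+\sum_{k\ge1}k^{-2\sigma/n}\norm{h_k}_\p^2<\infty
\quad\text{for some }\sigma\in[0,1/2).
\]
It also assumes that $A_1$ and $A_2$ agree to first order on $\p M$, which we do not
need.

The proof is built on the unitary operator $U$ of $L^2(M)$ defined by
\[
U\phi_{1,k}=\phi_{2,k},\qquad k\ge1 .
\]
Take a wave packet that crosses $M$, with no boundary condition imposed. Its Fourier
coefficients solve first order differential equations driven by its boundary values.
As a result, $U$ sends a packet for $\h_1$ close to the packet for $\h_2$ that
\emph{entered} $M$ with the same boundary values. Reversing time, $U$ also sends it
close to the packet for $\h_2$ that will \emph{leave} $M$ with the same boundary
values. At frequency $\tau$, the phases of these two packets differ by the integral
of $A_1-A_2$ along the ray, plus $1/(2\tau)$ times the integral of $q_1-q_2$. Both
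integrals must therefore vanish. The only spectral estimate needed is
Lemma~\ref{l:main}, which takes the place of all the steps of \cite{BCDKS} listed
above.

Several ingredients are borrowed. Computing the Fourier coefficients of a wave from
boundary spectral data is the starting point of the boundary control method
\cite{BK,KKL}. Operators that match eigenfunctions are familiar from the
Gel'fand-Levitan theory \cite{GL} and from transplantation \cite{Ber}. Our packets
are the geometrical optics ansatz of \cite{BD,Be}, with time rescaled. Discarding
finitely many modes at high frequency is done as in \cite{KKS,BCDKS}. From
\cite{BCDKS} we also keep the removal of an ambiguity modulo $2\pi$ by continuity,
and the final appeal to the ray transform estimates of \cite{SU}. What we believe to
be new is the use of $U$ to compare entry with exit.

\subsection{Outline}

Section~\ref{s:ray} states the facts on the ray transform that we quote.
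Section~\ref{s:spec} proves the spectral lemma, and Section~\ref{s:go} constructs
the packets. Theorems~\ref{t1} and~\ref{t2} are proved in Section~\ref{s:proof}.
Section~\ref{s:neu} treats the Neumann condition.

\section{The geodesic ray transform on a simple manifold}\label{s:ray}

From now on $M$ is simple and $L$ is its diameter. We fix a simple manifold $M_1$
containing $M$ in its interior; see \cite{PSU} for this and for the elementary
geometry below. A geodesic of $M_1$ meets $M$ in a connected set, because two points
of $M$ are joined by a geodesic of $M$ and by only one geodesic of $M_1$. By strict
convexity this set is empty, a point, or a \emph{chord}, that is, a segment that is
transversal to $\p M$ at its ends and otherwise lies in $M^{\rm int}$. The length of
a chord is at most $L$. It depends continuously on the initial direction, and tends
to $0$ as that direction becomes tangent to $\p M$.

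Extend functions $f$ and $1$-forms $A$ on $M$ by zero. For $y\in\p M_1$ and an
inward unit vector $\theta$ at $y$, let $\I_0f(y,\theta)$ and $\I_1A(y,\theta)$ be
their integrals along the geodesic $r\mapsto\exp_y(r\theta)$. Let
$N_j=\I_j^*\I_j$ be the usual normal operators on $M_1$. In particular, $N_0f(x)$ is
the integral of $\I_0f$ over the unit sphere of directions of geodesics through $x$,
so that
\begin{equation}\label{N0}
\norm{N_0f}_{L^2(M_1)}\le C\norm{\I_0f}_{L^\infty}.
\end{equation}
By \cite[Theorems 3 and 4]{SU}, for $f$ and $A$ square integrable on $M$,
\begin{equation}\label{SU}
\norm{f}\le C\norm{N_0f}_{H^1(M_1)},\qquad
\norm{A^s}\le C\norm{N_1A}_{H^1(M_1)} .
\end{equation}
The same paper shows that $N_0$ is a pseudodifferential operator of order $-1$,
which gives
\begin{equation}\label{order}
\norm{N_0f}_{H^2(M_1)}\le C\norm{f}_{H^1(M)},\qquad f\in H^1_0(M).
\end{equation}
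Theorem~\ref{t1} uses only the injectivity contained in \eqref{SU}: $\I_0f=0$ implies
$f=0$, and $\I_1A=0$ implies $A^s=0$.

\section{Asymptotic spectral analysis}\label{s:spec}

Put $J_+=[0,L]$ and $J_-=[-L,0]$. For $\tau\ge1$ define
\[
P_\ell=2i\tau\p_t+\tau^2-\h_\ell,\qquad \ell=1,2 .
\]
Here $\h_\ell$ acts on $H^2(M)$, without boundary condition.

\begin{lemma}\label{l:main}
Fix a sign and let $J=J_\pm$. Let $u_1,u_2\in C^1(J;H^2(M))$ depend on $\tau$ and
satisfy
\begin{equation}\label{match}
u_1(\pm L)=u_2(\pm L)=0,\qquad u_1=u_2\ \text{ on }J\times\p M .
\end{equation}
Suppose that $u_1$ and $\p_tu_1$ are bounded in $L^2(M)$ and in $L^2(\p M)$,
uniformly in $t$ and $\tau$. Then
\begin{equation}\label{main}
2\tau\norm{Uu_1(0)-u_2(0)}\le\int_J\norm{UP_1u_1-P_2u_2}\,dt+E(\tau),
\end{equation}
where, as $\tau\to\infty$,
\begin{enumerate}
\item[(i)] $E(\tau)=o(\tau)$ if \eqref{weak} holds;
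\item[(ii)] $\limsup E(\tau)\le L\delta\sup_{t,\tau}\norm{u_1(t)}$ if
\eqref{strong} holds and $\delta<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_{\ell,k}(t)=(u_\ell(t),\phi_{\ell,k})$. By \eqref{green},
\[
(2i\tau\p_t+\tau^2-\lambda_{\ell,k})c_{\ell,k}
=(P_\ell u_\ell,\phi_{\ell,k})+\seq{u_\ell,\psi_{\ell,k}} .
\]
Subtract the two equations, using the equality of the traces. With
$\omega_k=(\lambda_{2,k}-\tau^2)/(2\tau)$ and $F=UP_1u_1-P_2u_2$, we obtain
\[
2i\tau\,\p_t\big[e^{i\omega_kt}(c_{1,k}-c_{2,k})\big]
=e^{i\omega_kt}\big[(F,\phi_{2,k})+\eps_kc_{1,k}+\seq{u_1,h_k}\big].
\]
The difference $c_{1,k}-c_{2,k}=(Uu_1-u_2,\phi_{2,k})$ vanishes at $t=\pm L$.
Integrate over $J$ and take the $\ell^2$ norm in $k$. Minkowski's inequality and
Parseval's identity give \eqref{main}, with
\[
E(\tau)^2=\sum_{k\ge1}|E_k|^2,\qquad
E_k=\int_Je^{i\omega_kt}\big[\eps_kc_{1,k}+\seq{u_1,h_k}\big]\,dt .
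\]

Integrating by parts once when $|\omega_k|\ge1$, we find
\begin{equation}\label{Ek}
|E_k|\le C\,\frac{|\eps_k|\,\norm{c_{1,k}}_{H^1(J)}+\norm{h_k}_\p}{1+|\omega_k|},
\end{equation}
and Parseval's identity gives $\sum_k\norm{c_{1,k}}_{H^1(J)}^2\le C$. The constants
do not depend on $k$ or $\tau$. For fixed $k$ we have $|\omega_k|\to\infty$ as
$\tau\to\infty$, hence $E_k\to0$. In proving (i) and (ii) we may therefore discard
the terms with $k\le m$, for any fixed $m$.

For $k>m$ and $m$ large, \eqref{weyl} gives
\[
c\,k^{2/n}\le\lambda_{2,k}=\tau^2+2\tau\omega_k\le\tau^2(1+|\omega_k|)^2 .
\]
Inserting this in \eqref{Ek} yields
\[
\limsup_{\tau\to\infty}\frac{E(\tau)}{\tau}\le
C\sup_{k>m}k^{-1/n}|\eps_k|+C\Big(\sum_{k>m}k^{-2/n}\norm{h_k}_\p^2\Big)^{1/2}.
\]
Minkowski's inequality, applied directly to the definition of $E_k$, yields
\[
\limsup_{\tau\to\infty}E(\tau)\le
L\,\sup_{k>m}|\eps_k|\ \sup_{t,\tau}\norm{u_1(t)}
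+C\Big(\sum_{k>m}\norm{h_k}_\p^2\Big)^{1/2}.
\]
Letting $m\to\infty$ proves (i) and (ii).
\end{proof}

\section{Wave packets}\label{s:go}

Fix $y\in\p M_1$ and use on $M$ the polar coordinates $x=\exp_y(r\theta)$. Write the
volume element as $\varrho\,dr\,d\theta$, where $\varrho$ is smooth and positive on
$M$. Then $\nabla r=\p_r$, $|\nabla r|=1$ and $\Delta r=\p_r\varrho/\varrho$. For an
amplitude $w(t,x)$, the product rule gives
\begin{equation}\label{conj}
P_\ell(e^{i\tau r}w)=e^{i\tau r}\big(2i\tau X_\ell w-\h_\ell w\big),\qquad
X_\ell=\p_t+\p_r+\frac{\p_r\varrho}{2\varrho}+iA_\ell(\p_r).
\end{equation}

Let $\Omega$ be the open set of directions $\theta$ whose geodesic meets
$M^{\rm int}$. For $\theta\in\Omega$ the corresponding chord is
$r_-(\theta)\le r\le r_+(\theta)$, and $r_\pm$ are smooth by transversality. A
function $f$ on $M$ has two primitives along the chords,
\[
K_\pm f(r,\theta)=\int_{r_\pm(\theta)}^{r}f(r',\theta)\,dr' .
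\]
They satisfy
\begin{equation}\label{K}
\p_rK_\pm f=f,\qquad K_\pm f=0\ \text{ on }\{r=r_\pm\},\qquad
K_-f-K_+f=\I_0f(y,\theta).
\end{equation}
If $f\in W^{2,\infty}(M)$, then $K_\pm f$ is of class $W^{2,\infty}$ as long as
$\theta$ stays in a compact subset of $\Omega$.

Let $a\in C_c^\infty(M^{\rm int})$, extended by zero to a function on
$\R\times\Omega$. Our packet is the function on $\R\times M$ given by
\begin{equation}\label{packet}
u=e^{i\tau r}b,\qquad
b(t,r,\theta)=\varrho^{-1/2}\,e^{-iK_-(A_1(\p_r))}\,a(r-t,\theta).
\end{equation}
It is zero for $\theta$ outside a compact subset of $\Omega$, so
$b\in C^\infty(\R;W^{2,\infty}(M))$. Since $b$ does not depend on $\tau$, the packet
$u$ has the bounds required of $u_1$ in Lemma~\ref{l:main}. The following properties
are immediate from \eqref{packet}.
\begin{enumerate}
\item[(a)] $X_1b=0$, and hence $P_1u=-e^{i\tau r}\h_1b$.
\item[(b)] $b(\pm L)=0$ on $M$. For $t\in J_\pm$, the support of $b(t)$ meets $\p M$
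only in $\{r=r_\pm\}$.
\item[(c)] $\norm{b(t)}\le\norm{b(0)}$ for all $t$. As $a$ varies, $b(0)$ runs
through a dense subspace of $L^2(M)$.
\end{enumerate}
By (b), condition \eqref{match} holds on $J_\pm$ whenever $u_1=u$ and $u_2$ is the
product of $u$ with a function equal to $1$ on $\{r=r_\pm\}$.

\section{Proof of the main results}\label{s:proof}

In this section $A=A_1-A_2$ and $q=q_1-q_2$.

\subsection{The magnetic potential}

\begin{proposition}\label{p:A}
If \eqref{weak} holds, then $A^s=0$.
\end{proposition}

\begin{proof}
Let $f=A(\p_r)$ and $u_\pm=e^{iK_\pm f}u$. Since $X_2=X_1-if$, we have
$X_2(e^{iK_\pm f}b)=0$. By \eqref{conj}, both $P_1u$ and $P_2u_\pm$ are bounded in
$L^2(M)$, uniformly in $t$ and $\tau$. Lemma~\ref{l:main}(i), applied to $(u,u_\pm)$
on $J_\pm$, gives for both signs
\begin{equation}\label{first}
\lim_{\tau\to\infty}\norm{Uu(0)-u_\pm(0)}=0 .
\end{equation}
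Thus $\norm{u_-(0)-u_+(0)}\to0$. But by \eqref{K},
\[
|u_-(0)-u_+(0)|=\big|e^{i\I_1A(y,\theta)}-1\big|\,|b(0)|,
\]
which does not depend on $\tau$. As $a$ and $y$ are arbitrary, the integral of $A$
along every chord lies in $2\pi\mathbb Z$. A chord can be shrunk continuously to a
point by turning its initial direction until it is tangent to $\p M$. So all these
integrals vanish, and $A^s=0$ by \eqref{SU}.
\end{proof}

\subsection{The electric potential}

\begin{proposition}\label{p:q}
If \eqref{weak} and \eqref{strong} hold, then $\delta<\infty$ and
$\norm{\I_0q}_{L^\infty}\le2L\delta$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:A}, $A=dV$ with $V|_{\p M}=0$, and $V\in W^{3,\infty}(M)$
because $A$ is of class $W^{2,\infty}$. The gauge transformation of
Section~\ref{s:gauge} preserves the data, so we may assume that $A_1=A_2$. Then
$X_1=X_2$ and $\h_2=\h_1-q$, and the min-max principle gives
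$\delta\le\norm{q}_{L^\infty}$.

For this pair of operators $u_\pm=u$, so \eqref{first} says that
$(U-\Id)(e^{i\tau r}b(0))\to0$. By the density in (c) and the bound
$\norm{U-\Id}\le2$,
\begin{equation}\label{UId}
\lim_{\tau\to\infty}\norm{(U-\Id)(e^{i\tau r}w)}=0
\qquad\text{for every }w\in L^2(M).
\end{equation}

Since $q$ is only bounded, we work with an approximation $p\in C^\infty(M)$ and set
\[
v_\pm=\Big(1+\frac{i}{2\tau}K_\pm p\Big)u .
\]
We have $X_2b=0$ and $X_2(bK_\pm p)=pb$, so \eqref{conj} gives
$P_2v_\pm=-e^{i\tau r}(pb+\h_2b)+O(\tau^{-1})$ in $L^2(M)$, uniformly in $t$. Hence
\[
UP_1u-P_2v_\pm=-(U-\Id)(e^{i\tau r}\h_1b)+e^{i\tau r}(p-q)b+O(\tau^{-1}).
\]
The first term on the right tends to $0$ in $L^1(J_\pm;L^2(M))$, by \eqref{UId} and
dominated convergence. Lemma~\ref{l:main}(ii) and (c) now give, for both signs,
\[
\limsup_{\tau\to\infty}\,2\tau\norm{Uu(0)-v_\pm(0)}
\le L\norm{b}_{L^\infty}\norm{p-q}+L\delta\norm{b(0)} .
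\]
By \eqref{K}, $2\tau|v_-(0)-v_+(0)|=|\I_0p(y,\theta)|\,|b(0)|$. Therefore
\[
\norm{\I_0p(y,\cdot)\,b(0)}\le2L\norm{b}_{L^\infty}\norm{p-q}+2L\delta\norm{b(0)} .
\]
Let $p\to q$ in $L^2(M)$. Then $\I_0p(y,\cdot)\to\I_0q(y,\cdot)$ in $L^2(\Omega)$, by
the Cauchy-Schwarz inequality on each chord, and we obtain
\[
\norm{\I_0q(y,\cdot)\,b(0)}\le2L\delta\norm{b(0)} .
\]
The functions $b(0)$ are dense, so $|\I_0q(y,\theta)|\le2L\delta$ for almost every
$\theta\in\Omega$. Outside $\Omega$ the transform is zero, and $y\in\p M_1$ was
arbitrary.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{t1}]
The first assertion is Proposition~\ref{p:A}. Under the additional hypotheses,
Proposition~\ref{p:q} gives $\I_0q=0$, and $q=0$ by \eqref{SU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The two propositions give $A^s=0$ and $\delta<\infty$. By \eqref{SU}, interpolation,
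\eqref{order}, \eqref{N0} and Proposition~\ref{p:q},
\[
\norm{q}^2\le C\norm{N_0q}_{H^1(M_1)}^2
\le C\norm{N_0q}_{H^2(M_1)}\norm{N_0q}_{L^2(M_1)}
\le C\norm{q}_{H^1(M)}\,\delta .\qedhere
\]
\end{proof}

\section{The Neumann case}\label{s:neu}

Let $\mu_{\ell,k}$ and $\chi_{\ell,k}$ be the eigenvalues and an orthonormal
eigenbasis of $\h_\ell$ under the boundary condition $\p_{\nu,A_\ell}\chi=0$. The
following is \cite[Theorem 6.1]{BCDKS}, without its assumption on the first
derivatives of $A_1-A_2$ at the boundary.

\begin{theorem}\label{t3}
Let $M$ be simple and let $B_1,B_2\in\mathscr B$ satisfy $A_1(x)=A_2(x)$ for
$x\in\p M$. If
\[
\lim_{k\to\infty}k^{-1/n}|\mu_{1,k}-\mu_{2,k}|=0,\qquad
\sum_{k\ge1}\norm{\chi_{1,k}-\chi_{2,k}}_\p^2<\infty,
\]
then $A_1^s=A_2^s$.
\end{theorem}

\begin{proof}
Define $U$, $\eps_k$, $\omega_k$ and $c_{\ell,k}$ from the Neumann eigenpairs, for
which \eqref{weyl} also holds. Take $u$ and $u_\pm=e^{iK_\pm f}u$ as in
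Proposition~\ref{p:A}. On $\{r=r_\pm\}$ both $K_\pm f$ and its transversal derivative
$f$ vanish, so $dK_\pm f=0$ there. With (b), this gives
$\p_{\nu,A_1}u=\p_{\nu,A_2}u_\pm$ on $J_\pm\times\p M$.

By \eqref{green}, the derivation of \eqref{main} therefore applies to $(u,u_\pm)$,
with $\seq{u_1,h_k}$ replaced by $-\seq{\p_{\nu,A_1}u,\chi_{1,k}-\chi_{2,k}}$. Since
$\p_{\nu,A_1}u$ and its time derivative are $O(\tau)$ in $L^2(\p M)$, estimate
\eqref{Ek} becomes
\[
\frac{|E_k|}{\tau}\le
C\,\frac{|\eps_k|\,\norm{c_{1,k}}_{H^1(J_\pm)}}{\tau(1+|\omega_k|)}
+C\,\frac{\norm{\chi_{1,k}-\chi_{2,k}}_\p}{1+|\omega_k|}.
\]
The right side tends to $0$ for each $k$, and its $\ell^2$ norm over $k>m$ is at most
\[
C\sup_{k>m}k^{-1/n}|\eps_k|
+C\Big(\sum_{k>m}\norm{\chi_{1,k}-\chi_{2,k}}_\p^2\Big)^{1/2}
\]
for large $m$. Thus $E(\tau)=o(\tau)$ and \eqref{first} holds. The rest of the proof
of Proposition~\ref{p:A} is unchanged.
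\end{proof}

\end{document}
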